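\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{\indent\sc Theorem}[section]
\newtheorem{lem}[thm]{\indent\sc Lemma}
\newtheorem{prop}[thm]{\indent\sc Proposition}
\newtheorem{claim}[thm]{\indent\sc Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\indent\sc Remark}

\newcommand{\ai}{\sqrt{-1}\,}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\deldel}{\sqrt{-1}\,\partial\bar{\partial}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Nadel-Nakano vanishing by a bounded change of metrics]
{Nadel-Nakano vanishing for singular Hermitian metrics
by a bounded change of metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, mutually independent proofs of Iwai's coherence theorem and
Nadel-Nakano vanishing theorem for a vector bundle whose metric is singular
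along an analytic set. First, we obtain coherence from Nakayama's lemma, with
no singular weights and no Artin-Rees lemma. Second, we obtain the vanishing
theorem from the Bochner-Kodaira-Nakano inequality, by modifying the K\"ahler
form and the fibre metric with one and the same bounded function. We need
neither the $L^2$ existence theorem for incomplete K\"ahler forms nor any
approximation of metrics.
\end{abstract}

\maketitle

\section{Introduction}

This paper simplifies the proof of the Nadel-Nakano vanishing theorem for
vector bundles with singular Hermitian metrics. We begin with some background.
Such metrics were introduced by de Cataldo \cite{Cat98} and, in the form used
here, by Berndtsson and P\u{a}un \cite{BP08}. A singular metric $h$ on a bundle
$E$ determines the sheaf
$$
E(h)_x=\{f\in\mathcal{O}(E)_x \colon |f|_h^2 \text{ is integrable near } x\},
$$
which plays the role of Nadel's multiplier ideal sheaf \cite{Nad90}.
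De Cataldo established coherence and vanishing for $E(h)$ when $h$ has suitable
smooth approximations. Iwai \cite{Iwa21} did so for metrics that are smooth off
an analytic set, with no assumption about approximations.

\begin{thm}[{\cite[Theorem 1.2]{Iwa21}}]\label{coh}
Let $h$ be a singular Hermitian metric on a holomorphic vector bundle $E$ over
a K\"ahler manifold $(X,\omega)$. Suppose that
\begin{enumerate}
\item $h$ is smooth outside a proper analytic subset $Z$;
\item $he^{-\zeta}$ is positively curved for some continuous function $\zeta$
on $X$;
\item $\ai\Theta_{E,h}\ge C\omega\otimes\Id_E$ on $X\setminus Z$ in the sense
of Nakano, for some $C\in\mathbb{R}$.
\end{enumerate}
Then $E(h)$ is a coherent sheaf.
\end{thm}

The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.3]{Iwa21}}]\label{vanishing}
In the situation of Theorem \ref{coh}, suppose that $X$ is compact and that
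{\rm (3)} holds with some $C>0$. Then
$$
H^q(X,K_X\otimes E(h))=0\qquad\text{for all } q\ge1.
$$
\end{thm}

Iwai deduces Theorem \ref{vanishing} from Theorem \ref{coh} and an explicit
comparison of \v{C}ech and $L^2$ cohomology, following Fujino \cite{Fuj12}.
Inayama and Matsumura \cite{IM} recover both theorems from results on limits of
metrics; see \cite{Ina22} and \cite{Wat} for versions in which positivity is
defined through $L^2$ estimates. The shortest earlier route to Theorem
\ref{vanishing} that we know is to take the fine resolution of Shentu and Zhao
\cite[Section 2.3]{SZ} and to solve $\dbar$ globally.

The arguments of \cite{Iwa21}, \cite{IM} and \cite{SZ} all rest on Demailly's
existence theorem for a possibly \emph{incomplete} K\"ahler form
\cite[Th\'eor\`eme 4.1]{Dem82}, or on a variant of it. To prove that theorem,
one solves $\dbar$ for each member of a family of complete forms decreasing to
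$\omega$, compares the inverse curvature operators of these forms to obtain a
uniform bound, and extracts a weak limit of the solutions.

We show that this whole layer can be removed. There is a \emph{bounded}
function $\varphi$ on $X\setminus Z$ for which $\omega+\deldel\varphi$ is
complete. After scaling $\omega$ so that $C=1$, the substitution
$$
(\omega,\ h)\longmapsto(\omega+\deldel\varphi,\ he^{-\varphi})
$$
preserves both the inequality (3) and the sheaf $E(h)$. We make it once and
never return to $\omega$. Each $\dbar$-equation is then solved by a single
application of the Hahn-Banach and Riesz theorems.

For coherence, the proofs in \cite{Cat98}, \cite{Iwa21} and \cite{SZ} follow
Nadel's method. They approximate a germ to arbitrarily high order, using
weights $(n+k)\log|z-x|^2$, and then appeal to the Artin-Rees lemma or Krull's
theorem. We extend the germ in one variable at a time. The error then lies in
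$m_xE(h)_x$ by construction, so Nakayama's lemma applies at once.

The individual tools are known. The potential in Lemma \ref{potential} is of
Grauert's type \cite{Gra56}, and the same local function appears in
\cite[Section 2.3]{SZ}; our gluing requires no comparison between the local
equations of $Z$. Local twists by bounded potentials occur in \cite{Fuj12},
\cite{Iwa21} and \cite{SZ}. Section 4 has the pattern of the usual proof of
Nadel's theorem \cite[(5.11)]{Dem94}, and its resolution is an instance of the
one in \cite{SZ}. Thus our saving is in the analysis underneath that
resolution. The induction in Section 3 is modelled on H\"ormander's extension
arguments in \cite[Section 4.4]{Hor90}. What we add are the two observations
above: the simultaneous substitution makes the incomplete theory unnecessary,
and the induction yields coherence.

The paper is arranged as follows. Section 2 proves the required solvability of
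$\dbar$, starting from the Bochner-Kodaira-Nakano inequality for test forms.
Section 3 proves Theorem \ref{coh}. Section 4 proves Theorem \ref{vanishing}
and does not depend on Section 3. No result of \cite{Iwa21} is used.

\section{Preliminary}

\subsection{Hermitian metrics on vector bundles}

Manifolds are connected and of dimension $n$. Curvature inequalities are meant
in the sense of Nakano, that is, as inequalities of Hermitian forms on
$TX\otimes E$. A \emph{singular Hermitian metric} is a measurable family of
Hermitian forms on the fibres of $E$, finite and positive definite almost
everywhere. It is \emph{positively curved} if $\log|v|^2_{h^*}$ is
plurisubharmonic for every local holomorphic section $v$ of $E^*$.

We write $L^2_{n,q}(Y,E)_{\omega,h}$ for the space of measurable $E$-valued
$(n,q)$-forms $u$ on $Y$ with $\int_Y|u|^2_{\omega,h}dV_\omega<\infty$, and we
take $\dbar$ in the sense of distributions on $Y$.

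Let $\omega_1,\omega_2$ be positive $(1,1)$-forms. At a given point, choose
coordinates in which $\omega_1$ is standard and $\omega_2$ is diagonal with
entries $\lambda_j$. For
$u=\sum_{|J|=q}u_J\,dz_1\wedge\dots\wedge dz_n\wedge d\bar z_J$ we have
\begin{equation}\label{density}
|u|^2_{\omega_2,h}\,dV_{\omega_2}
=\sum_{|J|=q}\frac{|u_J|_h^2}{\prod_{j\in J}\lambda_j}\,dV_{\omega_1}.
\end{equation}
So enlarging the K\"ahler form does not increase the $L^2$ norm of an
$(n,q)$-form, and the norm of an $(n,0)$-form is independent of the K\"ahler
form.

\begin{lem}\label{extension}
Assume {\rm (1)} and {\rm (2)} of Theorem \ref{coh}. Let $U\subset X$ be open
and let $\omega'$ be any K\"ahler form on $U\setminus Z$. Then
$H^0(U,K_X\otimes E(h))$ is the space of holomorphic $E$-valued $n$-forms $u$
on $U\setminus Z$ such that
$\int_{K\setminus Z}|u|^2_{\omega',h}dV_{\omega'}<\infty$ for all compact
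$K\subset U$.
\end{lem}

\begin{proof}
By \eqref{density} we may take $\omega'=\omega$. As $Z$ has measure zero, we
only have to show that such a form extends across $Z$. Let $e_1,\dots,e_r$ be a
local holomorphic frame of $E$. The functions
$\log(|e_j^*|^2_{h^*}e^{\zeta})$ are plurisubharmonic, hence locally bounded
above. Locally there is thus a constant $M$ such that
\begin{equation}\label{lower}
|a_j|\le|e_j^*|_{h^*}|a|_h\le M|a|_h\qquad\text{for } a=\textstyle\sum_j a_je_j .
\end{equation}
The coefficients of $u$ are therefore holomorphic off $Z$ and square integrable
near each point of $Z\cap U$. Such functions extend holomorphically, by the
$L^2$ Riemann extension theorem \cite[Chapter VIII, \S7]{Dem}.
\end{proof}

\subsection{$L^2$ estimates on complete K\"ahler manifolds}

We need only the most basic existence theorem, due to Andreotti and Vesentini
\cite{AV65}. We recall its standard proof.

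\begin{thm}\label{AV}
Let $(Y,\omega)$ be a K\"ahler manifold with $\omega$ complete, and let $h$ be
a smooth metric on $E\to Y$ with $\ai\Theta_{E,h}\ge\omega\otimes\Id_E$. If
$q\ge1$ and $f\in L^2_{n,q}(Y,E)_{\omega,h}$ is $\dbar$-closed, then
$f=\dbar u$ for some $u\in L^2_{n,q-1}(Y,E)_{\omega,h}$.
\end{thm}

\begin{proof}
Let $\vartheta$ be the formal adjoint of $\dbar$. For every test form (smooth
with compact support) $\alpha$ of type $(n,q)$, the Bochner-Kodaira-Nakano
inequality \cite[Chapter VII, \S2 and \S7]{Dem} gives
\begin{equation}\label{BKN}
\|\alpha\|^2\le\|\dbar\alpha\|^2+\|\vartheta\alpha\|^2 .
\end{equation}
Fix $\alpha$, and let $v$ be its orthogonal projection to the closed subspace
of $\dbar$-closed $L^2$ forms. Since $\alpha-v$ is orthogonal to $\dbar\beta$
for all test forms $\beta$, we have $\vartheta v=\vartheta\alpha$. Hence
$(\dbar\vartheta+\vartheta\dbar)v=\dbar\vartheta\alpha$, and $v$ is smooth by
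elliptic regularity.

By completeness there are test functions $0\le\chi_k\le1$ with $\chi_k\to1$
pointwise and $\sup|d\chi_k|_\omega\to0$. Applying \eqref{BKN} to $\chi_kv$ and
letting $k\to\infty$, we get $\|v\|\le\|\vartheta\alpha\|$. Therefore
$$
|(\alpha,f)|=|(v,f)|\le\|f\|\,\|\vartheta\alpha\| .
$$
The Hahn-Banach and Riesz theorems give an $L^2$ form $u$ with
$(\alpha,f)=(\vartheta\alpha,u)$ for all $\alpha$. This says that $\dbar u=f$.
\end{proof}

\subsection{A bounded change of metrics}

Let $Z$ be a proper analytic subset of a K\"ahler manifold $(X,\omega)$, and
let $V\Subset X$ be open. When $X$ is compact we allow $V=X$.

\begin{lem}\label{potential}
There is a bounded smooth function $\varphi$ on $X\setminus Z$ such that
$\omega':=\omega+\deldel\varphi$ has the following properties.
\begin{enumerate}
\item[(a)] $\omega'\ge\omega/2$.
\item[(b)] No path $[0,1)\to X\setminus Z$ of finite $\omega'$-length tends to
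a point of $Z\cap V$.
\end{enumerate}
\end{lem}

\begin{proof}
Each point of $X$ has a neighbourhood $W$ in which $Z$ is the zero set of a
holomorphic map $g\colon W\to\mathbb{C}^N$ with $|g|^2<e^{-e}$. On
$W\setminus Z$ put
$$
t=\log|g|^2,\qquad s=\log(-t)>1,\qquad \rho=\log s .
$$
Note that $\rho\to+\infty$ along $Z$. Since $t$ is negative and
plurisubharmonic,
$$
-\deldel s=\frac{\deldel t}{-t}+\ai\partial s\wedge\dbar s
\ge\ai\partial s\wedge\dbar s .
$$
It follows that
$$
\deldel\frac1s\ge\frac{-\deldel s}{s^2}\ge\ai\partial\rho\wedge\dbar\rho,
\qquad \partial\frac1s=-\frac{\partial\rho}{s}.
$$
For a real function $\theta\in C_c^\infty(W)$, the Leibniz rule and the
Cauchy-Schwarz inequality now give
\begin{align*}
\deldel\frac{\theta^2}{s}
&\ge\theta^2\ai\partial\rho\wedge\dbar\rho
-\frac{2\theta}{s}\ai(\partial\theta\wedge\dbar\rho+\partial\rho\wedge\dbar\theta)
+\frac1s\deldel(\theta^2)\\
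&\ge\frac{\theta^2}{2}\ai\partial\rho\wedge\dbar\rho
-\frac{8}{s^2}\ai\partial\theta\wedge\dbar\theta+\frac1s\deldel(\theta^2)\\
&\ge\frac{\theta^2}{2}\ai\partial\rho\wedge\dbar\rho-A\omega
\end{align*}
for some constant $A>0$, because $s>1$.

Choose finitely many such data, indexed by $j$, so that the sets
$\{\theta_j\ne0\}$ cover $\overline V$. Put
$\varphi=\delta\sum_j\theta_j^2/s_j$, where $\delta=(2\sum_jA_j)^{-1}$. Then
$\varphi$ is bounded and
$$
\omega'\ge\frac\omega2
+\frac\delta2\sum_j\theta_j^2\,\ai\partial\rho_j\wedge\dbar\rho_j .
$$
This proves (a). Given $x\in Z\cap V$, pick $j$ with $\theta_j(x)\neq0$. Near
$x$ the norm $|d\rho_j|_{\omega'}$ is bounded, whereas $\rho_j\to+\infty$ at
$x$. This proves (b).
\end{proof}

Fix such $\varphi$ and $\omega'$. For an open set $U\subset V$, we call a
measurable $E$-valued form $u$ on $U\setminus Z$ \emph{locally $L^2$ on $U$} if
$$
\int_{K\setminus Z}|u|^2_{\omega',h}\,dV_{\omega'}<\infty
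\qquad\text{for every compact } K\subset U .
$$
Here $K$ is allowed to meet $Z$.

\begin{prop}\label{solve}
Suppose that $h$ is smooth and $\ai\Theta_{E,h}\ge\omega\otimes\Id_E$ on
$X\setminus Z$. Let $U$ be a coordinate polydisc in $V$, or let $U=V=X$ be
compact. If $q\ge1$ and $f\in L^2_{n,q}(U\setminus Z,E)_{\omega',h}$ is
$\dbar$-closed, then $f=\dbar u$ on $U\setminus Z$ for a form $u$ that is
locally $L^2$ on $U$.
\end{prop}

\begin{proof}
In the compact case put $\psi=0$. In the other case, write $U=\{|z_j|<1\}$ and
put $\psi=-\sum_j\log(1-|z_j|^2)$, so that $\deldel\psi$ is the Poincar\'e
metric. In both cases $\psi\ge0$, $\deldel\psi\ge0$, and
$\omega/2+\deldel\psi$ is complete on $U$. On $U\setminus Z$ set
$$
\omega''=\omega+\deldel(\varphi+\psi),\qquad h''=he^{-\varphi-\psi}.
$$
Then $\ai\Theta_{E,h''}\ge\omega''\otimes\Id_E$. A path in $U\setminus Z$ of
finite $\omega''$-length converges in $U$ by Lemma \ref{potential}(a), and its
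limit lies outside $Z$ by (b). Hence $\omega''$ is complete.

As $\omega''\ge\omega'$ and $e^{-\varphi-\psi}$ is bounded, \eqref{density}
shows that $f$ is $L^2$ for $(\omega'',h'')$. Theorem \ref{AV} gives a solution
$u$ that is $L^2$ for $(\omega'',h'')$. Finally, let $K\subset U$ be compact.
On $K\setminus Z$ the function $\varphi+\psi$ is bounded, and (a) gives
$\omega'\le\omega''\le C_K\omega'$ for some constant $C_K$. So $u$ is locally
$L^2$ on $U$.
\end{proof}

\section{Coherence of $E(h)$}

Let $\Delta_R\subset\mathbb{C}$ denote the disc $\{|z|<R\}$, and put
$\Delta=\Delta_1$.

\begin{proof}[Proof of Theorem \ref{coh}]
The statement is local, so let $X=\Delta_3^n$ be relatively compact in a chart.
Multiplying $h$ by $e^{-A|z|^2}$ affects neither $E(h)$ nor conditions (1) and
(2). Taking $A$ large, we may therefore assume that $\omega$ is Euclidean and
that $\ai\Theta_{E,h}\ge\omega\otimes\Id_E$ on $X\setminus Z$. We use Section
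2.3 with $V=\Delta_2^n$, and we identify $E(h)$ with
$\mathcal{F}=K_X\otimes E(h)$ by means of $dz_1\wedge\dots\wedge dz_n$.

Let $\mathcal{G}$ be the subsheaf of $\mathcal{O}(K_X\otimes E)|_{\Delta^n}$
generated by $H^0(\Delta^n,\mathcal{F})$. Any family of sections of a coherent
analytic sheaf generates a coherent subsheaf, by the strong Noetherian property
\cite[Chapter 5, \S6]{GR84}. Thus $\mathcal{G}$ is coherent.

\begin{claim}\label{generate}
For each $x\in\Delta^n$ we have
$\mathcal{F}_x=\mathcal{G}_x+m_x\mathcal{F}_x$, where $m_x$ is the maximal
ideal of $\mathcal{O}_x$.
\end{claim}

Grant the claim for the moment. The module $\mathcal{F}_x\subset\mathcal{O}_x^r$
is finitely generated, so Nakayama's lemma gives
$\mathcal{F}_x=\mathcal{G}_x$. Hence $\mathcal{F}|_{\Delta^n}=\mathcal{G}$ is
coherent.
\end{proof}

\begin{proof}[Proof of Claim \ref{generate}]
For $0\le k\le n$ put
$P_k=\overline{\Delta}{}^{\,k}\times\{(x_{k+1},\dots,x_n)\}$. A germ
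$f_0\in\mathcal{F}_x$ is a section of $\mathcal{F}$ near $P_0=\{x\}$. We
construct successively sections $f_k$ of $\mathcal{F}$ near $P_k$ with
$$
(f_k-f_{k-1})_x\in(z_k-x_k)\,\mathcal{F}_x .
$$
This suffices, because $(f_n)_x\in\mathcal{G}_x$.

Given $f_{k-1}$, choose a polydisc $D=D_1\times\dots\times D_n$ with
$P_{k-1}\subset D\subset V$ such that $f_{k-1}$ is defined near $\overline D$.
Replacing the factor $D_k$ by $\Delta_2$ gives a polydisc $U$ with
$P_k\subset U\subset V$. Take $\chi=\chi(z_k)\in C_c^\infty(D_k)$ equal to $1$
near $x_k$, and extend $\chi f_{k-1}$ by zero to $U$. The form
$$
\frac{\dbar(\chi f_{k-1})}{z_k-x_k}=\frac{\dbar\chi}{z_k-x_k}\wedge f_{k-1}
$$
is smooth and $\dbar$-closed on $U$, and it vanishes near $x$. It belongs to
$L^2_{n,1}(U\setminus Z,E)_{\omega',h}$, since the first factor is bounded with
respect to $\omega'\ge\omega/2$ and $f_{k-1}$ is $L^2$ on $D\setminus Z$. By
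Proposition \ref{solve} it equals $\dbar u$ on $U\setminus Z$, with $u$ locally
$L^2$ on $U$. Set
$$
f_k=\chi f_{k-1}-(z_k-x_k)\,u .
$$
This form is holomorphic on $U\setminus Z$ and locally $L^2$ on $U$, so
$f_k\in H^0(U,\mathcal{F})$ by Lemma \ref{extension}. Near $x$ the form $u$ is
itself holomorphic off $Z$, so $u_x\in\mathcal{F}_x$ by the same lemma. As
$\chi=1$ near $x$, we get $(f_k-f_{k-1})_x=-(z_k-x_k)u_x$, as required.
\end{proof}

\section{The vanishing theorem}

\begin{proof}[Proof of Theorem \ref{vanishing}]
We proceed in three steps.

\smallskip
Step 1. The complex.

Replace $\omega$ by $C\omega$, so that $\ai\Theta_{E,h}\ge\omega\otimes\Id_E$
on $X\setminus Z$. Take $\omega'$ from Lemma \ref{potential} with $V=X$. For
$U\subset X$ open, let $\mathcal{L}^q(U)$ consist of the $E$-valued
$(n,q)$-forms $u$ on $U\setminus Z$ such that $u$ and $\dbar u$ are locally
$L^2$ on $U$. Here $\dbar u$ is computed on $U\setminus Z$ only. Then
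$(\mathcal{L}^\bullet,\dbar)$ is a complex of sheaves on $X$.

Since $\omega'\ge\omega/2$, the norm $|\dbar\theta|_{\omega'}$ is bounded for
every $\theta\in C^\infty(X)$. Multiplication by $\theta$ therefore preserves
$\mathcal{L}^q$, and so the sheaves $\mathcal{L}^q$ are fine.

\smallskip
Step 2. Local exactness.

By Lemma \ref{extension}, the kernel of
$\dbar\colon\mathcal{L}^0\to\mathcal{L}^1$ is $K_X\otimes E(h)$. For $q\ge1$, a
$\dbar$-closed germ of $\mathcal{L}^q$ is represented by a closed form in
$L^2_{n,q}(U\setminus Z,E)_{\omega',h}$ on a small polydisc $U$. Proposition
\ref{solve} writes it as $\dbar u$ with $u\in\mathcal{L}^{q-1}(U)$. Thus
$\mathcal{L}^\bullet$ is a fine resolution of $K_X\otimes E(h)$. A fine
resolution computes the cohomology of any sheaf of abelian groups on $X$,
coherent or not \cite[Chapter IV]{Dem}. Hence
$$
H^q(X,K_X\otimes E(h))\cong H^q\bigl(\mathcal{L}^\bullet(X)\bigr).
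$$

Step 3. Global exactness.

Let $q\ge1$ and let $f\in\mathcal{L}^q(X)$ be $\dbar$-closed. As $X$ is
compact, $f$ lies in $L^2_{n,q}(X\setminus Z,E)_{\omega',h}$. Proposition
\ref{solve} with $U=X$ gives $u\in\mathcal{L}^{q-1}(X)$ with $\dbar u=f$.
Therefore $H^q(X,K_X\otimes E(h))=0$.
\end{proof}

\begin{rem}
Condition (2) entered only through \eqref{lower}. Both proofs remain valid if
(2) is replaced by the assumption that, near each point of $X$, the metric $h$
dominates a smooth Hermitian metric. Lower bounds of this kind are also the
hypotheses used in \cite{SZ} and \cite{IM}.
\end{rem}

\end{document}
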